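\documentclass[a4paper,10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\tM}{\widetilde M}
\newcommand{\cond}[1]{(\mathcal{C}_{#1})}

\title{Non-collapsed $4$-manifolds with Ricci curvature bounded from below have linear complexity up to blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

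\begin{document}
\maketitle

\begin{abstract}
We show that a closed oriented four-manifold with lower bounds on its Ricci curvature and on the volume of its unit balls can be triangulated, up to connected sums with complex projective planes, with a number of simplices linear in its volume. Under a volume or diameter bound, such manifolds fall into finitely many stable diffeomorphism types for each signature, and into finitely many in total if the universal cover is spin.
\end{abstract}

\tableofcontents

\section{Introduction}

A basic problem in Riemannian geometry is to decide how much topology a manifold can carry under given geometric bounds. The model answer concerns bounded sectional curvature and injectivity radius: such a manifold has a triangulation whose size is at most proportional to its volume \cite{CMS}, which is a quantitative form of Cheeger's finiteness theorem. We are interested in the much weaker conditions
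\[ \cond{n}\qquad \dim M=n,\qquad \Rc g\geq -(n-1),\qquad \vol B(x,1)\geq v_0\ \text{ for all }x\in M. \]
In dimension three the Ricci flow reduces these to the model case.

\begin{theorem*}[Simon \cite{Simon} in the compact case, Hochard \cite{Hochard} in general]
There are $T,K,v>0$, depending only on $v_0$, such that every complete manifold satisfying $\cond{3}$ is the initial datum of a complete Ricci flow on $[0,T]$ with $|\Rm g(t)|\leq K/t$ and $\vol_{g(t)}B_t(x,\sqrt t)\geq v\,t^{3/2}$.
\end{theorem*}

Consequently, a closed manifold satisfying $\cond{3}$ has a triangulation with at most $C(v_0)\vol M$ vertices. This fails in dimension four. Perelman \cite{Perelman} constructed metrics of positive Ricci curvature on connected sums of arbitrarily many copies of $\CP$, with uniform bounds on diameter and volume. In particular no smoothing process can turn $\cond{4}$ into bounded geometry with controlled volume.

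In this paper we prove that the conclusion comes back once summands of Perelman's kind are disregarded. Call two closed oriented smooth $4$-manifolds \emph{equivalent up to blow-ups} if they become diffeomorphic after each of them is summed with finitely many copies of $\CP$ and $\CPb$.

\begin{theorem}\label{main}
There exists $C(v_0)$ such that every closed connected oriented manifold $M$ satisfying $\cond{4}$ is equivalent up to blow-ups to a manifold $N$ which has a triangulation with at most $C\vol M$ vertices, each of them lying in at most $C$ simplices.
\end{theorem}

No bound on the diameter, on the Betti numbers or on the curvature from above is assumed. The proof rests on a combinatorial model for the fundamental class, available in every dimension, which is presented in section \ref{section_results}.

Theorem \ref{main} leads to a finiteness theorem. Two $4$-manifolds are \emph{stably diffeomorphic} if they become diffeomorphic after each of them is summed with finitely many copies of $S^2\times S^2$.

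\begin{theorem}\label{finiteness}
Let $\mathcal M(v_0,V)$ be the class of closed connected oriented manifolds satisfying $\cond{4}$ and $\vol M\leq V$.
\begin{itemize}
\item[(i)] It contains at most $(2+V)^{C(v_0)V}$ classes up to blow-ups.
\item[(ii)] There is a finite list of $4$-manifolds such that each member of $\mathcal M(v_0,V)$ is stably diffeomorphic to the sum of a manifold in the list with some copies of $\CP$ or some copies of $\CPb$.
\item[(iii)] The members whose universal cover is spin fall into finitely many stable diffeomorphism types.
\end{itemize}
\end{theorem}

By the Bishop--Gromov inequality this covers the class $\Rc g\geq-3$, $\vol M\geq v$, $\operatorname{diam}M\leq D$. The growth rate in (i) is the one found for hyperbolic manifolds in \cite{BGLM}. Products of a circle with lens spaces show that non-collapsing is needed. The result is also special to dimension four. The products of a circle with Perelman's examples remain pairwise distinct after sums with simply connected manifolds, since these sums do not change the signature of a hypersurface dual to the generator of $H^1$.

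\bigskip

We end with related results, and with what is not achieved here. The closest earlier statement is Anderson's \cite{Anderson}: only finitely many fundamental groups occur in the class above. Cheeger and Naber \cite{CN} obtained finitely many diffeomorphism types in dimension four under a two-sided Ricci bound. Under the lower bound alone, Bru\`e, Pigati and Semola \cite{BPS} proved that cross-sections of tangent cones of four-dimensional non-collapsed limits are topological manifolds. Hochard's theorem extends to all dimensions if the Ricci bound is strengthened to a lower bound in the sense of PIC1 \cite{BCRW,Lai}.

The higher-dimensional form of the existence question raised in \cite{Hochard} asks for a complete Ricci flow from every complete weakly PIC1 manifold, with no non-collapsing assumption (see \cite{Topping}). We have not been able to settle it, and the present results are more modest. They are topological, and they concern the interplay between $M$ and its fundamental group: theorem \ref{main} is empty when $M$ is simply connected. Nor have we been able to avoid stabilizing $M$, which leaves the following

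\begin{question}
Is every member of $\mathcal M(v_0,V)$ diffeomorphic to $N\#S$, with $N$ in a finite list and $S$ simply connected?
\end{question}

\section{The main construction: a bounded model for the fundamental class}\label{section_results}

The usual way to bound topology by volume is to compare $M$ with the nerve of a cover by balls. Under $\cond{n}$ this loses information, because arbitrarily short loops may be essential. One can take the nerve in the universal cover instead, but then the deck group need not act freely on it. We avoid both problems by using ordered tuples of points of the universal cover, with repetitions allowed. The result is a $\Delta$-complex in the sense of \cite[section 2.1]{Hatcher}: the vertices of each simplex are ordered, and faces are identified by order-preserving affine maps.

\begin{definition}
A simplicial complex or a $\Delta$-complex has valence at most $d$ if every vertex occurs at most $d$ times, counting repetitions, as a vertex of a simplex.
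\end{definition}

\begin{theorem}[Bounded model]\label{model}
There exists $C(n,v_0)$ with the following property. For every closed connected oriented manifold $M$ satisfying $\cond{n}$, $n\geq2$, there are a finite connected $\Delta$-complex $Y$ of dimension $n+1$ and a map $f:M\to Y$ such that
\begin{itemize}
\item[(i)] $Y$ has at most $C\vol M$ vertices and valence at most $C$,
\item[(ii)] $f$ induces an isomorphism on fundamental groups,
\item[(iii)] $f_*[M]\in H_n(Y;\Z)$ is represented by an integral simplicial cycle all of whose coefficients have absolute value at most $C$.
\end{itemize}
\end{theorem}

It matters that (iii) is integral, and that it bounds each coefficient separately. In dimension four this allows us to go back from the model to a manifold at linear cost.

\begin{proposition}\label{realization}
There exists $C(d)$ with the following property. Let $Y$ be a finite connected $\Delta$-complex with $p$ vertices and valence at most $d$, and let $z$ be an integral $4$-cycle in $Y$ with coefficients of absolute value at most $d$. Then there are a closed connected oriented combinatorial $4$-manifold $N$, with at most $Cp$ vertices and valence at most $C$, and a map $h:N\to Y$ which induces an isomorphism on fundamental groups and satisfies $h_*[N]=[z]$.
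\end{proposition}

\subsection{Outline of the proof of theorem \ref{main}}

By Kreck's theory \cite{Kreck,KPT}, the class of $M$ up to blow-ups is determined by $\Gamma=\pi_1(M)$ and by the image of $[M]$ in $H_4(\Gamma;\Z)$. So it suffices to realize these data by a small manifold.

We lift a net of $M$ to the universal cover. The lifted points may be extremely close to each other, but Anderson's volume argument \cite{Anderson} bounds their number in each ball. This bounds the valence of $Y$.

A fine triangulation of $M$ gives an integral cycle in $Y$ with uncontrolled coefficients. A partition of unity, used as in Weil's proof of the de Rham theorem \cite{Weil}, gives a homologous real cycle with bounded coefficients. Bounding the fundamental class by volume through a nerve goes back to Gromov \cite{Gromov}; see also \cite{Sauer}. Rounding the homology between the two cycles then produces a cycle which is both integral and bounded. Rounding of this kind is a known device in quantitative topology, see \cite{CDMW}.

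Finally, we realize the cycle by a pseudomanifold, resolve its singularities and correct its fundamental group by surgery. Each of these modifications takes place in a piece of bounded size, and there are only finitely many such pieces.

\bigskip

Sections \ref{section_volume} to \ref{section_model} contain the proof of theorem \ref{model}. Proposition \ref{realization} is proved in section \ref{section_manifold}, and theorems \ref{main} and \ref{finiteness} in section \ref{section_final}. Appendix \ref{appendix_signature} bounds the signature when the universal cover is spin, and Appendix \ref{appendix_classical} lists the topological results we use.

\section{Volumes and nets in the universal cover}\label{section_volume}

Let $M$ be as in theorem \ref{model}, with universal cover $\tM$ and deck group $\Gamma$. Fix a maximal subset $E\subset M$ whose points are at mutual distances at least $1$, and let $A\subset\tM$ be its preimage. Then $\Gamma$ acts freely on $A$, and every point of $\tM$ is at distance less than $1$ from $A$.

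Write $b(r)$ for the volume of a ball of radius $r$ in hyperbolic $n$-space. By Bishop--Gromov, balls of radius $r$ in $\tM$ have volume at most $b(r)$, and balls of radius $\frac12$ in $M$ have volume at least $v_1=v_0\,b(\frac12)/b(1)$.

\begin{lemma}\label{count}
The set $E$ has at most $v_1^{-1}\vol M$ points. Every closed ball of radius $5$ in $\tM$ contains at most $m=b(6)/v_1$ points of $A$.
\end{lemma}

\begin{proof}
The balls $B(x,\frac12)$, $x\in E$, are disjoint, which gives the first claim.

Let $a\in A$ lie over $x$. Every point of $B(x,\frac12)$ outside the cut locus of $x$ is joined to $x$ by a unique minimizing geodesic. Lift these geodesics starting from $a$, and let $D(a)\subset B(a,\frac12)$ be the set of their endpoints. It projects bijectively onto a subset of full measure of $B(x,\frac12)$, so $\vol D(a)\geq v_1$.

The sets $D(a)$ are pairwise disjoint. For points over different elements of $E$ this is clear. If $D(a)$ meets $D(\gamma a)=\gamma D(a)$, injectivity of the projection on $D(a)$ gives a fixed point of $\gamma$, so $\gamma=1$. The second claim follows by comparing with the concentric ball of radius $6$.
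\end{proof}

\begin{lemma}\label{partition}
There is a smooth partition of unity $(\phi_a)_{a\in A}$ on $\tM$ such that $\phi_a$ is supported in $B(a,2)$, $\phi_{\gamma a}=\phi_a\circ\gamma^{-1}$ and $|d\phi_a|\leq 2+2m$.
\end{lemma}

\begin{proof}
For one point $a$ in each orbit, choose a smooth $\psi_a:\tM\to[0,1]$ equal to $1$ on $B(a,1)$, supported in $B(a,2)$, with $|d\psi_a|\leq2$. As the action is free, we may set $\psi_{\gamma a}=\psi_a\circ\gamma^{-1}$. The sum $\Psi=\sum_a\psi_a$ satisfies $\Psi\geq1$ and $|d\Psi|\leq2m$. Take $\phi_a=\psi_a/\Psi$.
\end{proof}

\section{A rounding lemma}

For a simplicial chain $c$, let $\|c\|$ be the largest absolute value of its coefficients.

\begin{lemma}\label{rounding}
Let $Y$ be a finite $\Delta$-complex of valence at most $d$. Suppose that an integral $n$-cycle $z_0$ is homologous over $\R$ to a real cycle $z_1$. Then $z_0$ is homologous over $\Z$ to an integral cycle $z$ with
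\[ \|z\|\leq\|z_1\|+(n+2)d. \]
\end{lemma}

\begin{proof}
Write $z_0=z_1+\partial c$, and split $c=c'+c''$ with $c'$ integral and $\|c''\|\leq1$. Set
\[ z=z_0-\partial c'=z_1+\partial c''. \]
The first expression shows that $z$ is integral and lies in the integral class of $z_0$. A given $n$-simplex is a face of at most $d$ simplices of dimension $n+1$, and occurs at most $n+2$ times in the boundary of each. Hence $\|\partial c''\|\leq(n+2)d$.
\end{proof}

\section{Proof of theorem \ref{model}}\label{section_model}

Let $X$ be the $\Delta$-complex whose $k$-simplices, for $0\leq k\leq n+1$, are the tuples
\[ (a_0,\dots,a_k)\in A^{k+1}\quad\text{with}\quad d(a_i,a_j)\leq5\ \text{ for all }i,j. \]
Repetitions are allowed, and faces are obtained by deleting entries. The group $\Gamma$ acts freely on the simplices, so $X\to Y=X/\Gamma$ is a covering of $\Delta$-complexes. The vertices of $Y$ are the points of $E$, and by lemma \ref{count} its valence is at most $\sum_{k=0}^{n+1}(k+1)m^k$. This is property (i).

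\begin{itemize}
\item[\bf(a)] \emph{$X$ is simply connected.} It is connected, since any path in $\tM$ is shadowed by a sequence in $A$ with steps of length at most $3$. The triangles $(a,a,a)$ and $(a,b,a)$ show that the edge $(a,a)$ is null-homotopic and that $(b,a)$ is inverse to $(a,b)$. So a loop is described by a sequence $a_0,\dots,a_k=a_0$ with $d(a_j,a_{j+1})\leq5$, and a term may be deleted whenever its two neighbours are within distance $5$ of each other.

Join consecutive terms by minimizing geodesics and fill the resulting loop of $\tM$ by a disc. Triangulate the disc so that the image of each triangle has diameter at most $1$, and so that the $a_j$ and the midpoints of the geodesics are vertices. Send each vertex to a point of $A$ within distance $1$ of its image, and each $a_j$ to itself. Triangles go to triples of diameter at most $3$, so the sequence read along the boundary is null-homotopic in $X$.

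Consider the part of that sequence between $a_j$ and $a_{j+1}$, and let $c$ be the term coming from the midpoint. The terms up to $c$ are within $\frac72$ of $a_j$, and the terms from $c$ on are within $\frac72$ of $a_{j+1}$. Deleting terms one at a time reduces this part to $a_j,c,a_{j+1}$, and then to $a_j,a_{j+1}$. So the original loop is null-homotopic.

\item[\bf(b)] \emph{The map $f$.} Take a smooth triangulation of $M$ whose lifted simplices have diameter at most $1$, and order its vertices. This orders the vertices of each lifted simplex in a $\Gamma$-invariant way. Choose an equivariant map $q$ from the lifted vertices to $A$ with $d(x,q(x))\leq1$. Then
\[ F(x_0,\dots,x_k)=(q(x_0),\dots,q(x_k)) \]
is an equivariant map of $\Delta$-complexes $\tM\to X$. By (a), the induced map $f:M\to Y$ satisfies (ii). Let $z_0$ be the image under $f$ of the fundamental cycle of the triangulation.

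\item[\bf(c)] \emph{A real chain map.} For a lifted $k$-simplex $\sigma$, let $S(\sigma)=\{a\in A\mid d(a,\sigma)\leq2\}$. This set is non-empty and has diameter at most $5$. Let $X(\sigma)\subset X$ be the subcomplex of all tuples in $S(\sigma)$. Define
\[ \Theta(\sigma)=\sum_{a_0,\dots,a_k\in A}\Big(\int_\sigma\phi_{a_0}\,d\phi_{a_1}\wedge\dots\wedge d\phi_{a_k}\Big)(a_0,\dots,a_k). \]
Only tuples in $S(\sigma)$ contribute, so $\Theta(\sigma)$ is a real chain in $X(\sigma)$. The map $\Theta$ is equivariant.

Let us compute the coefficient of $(b_0,\dots,b_{k-1})$ in $\partial\Theta(\sigma)$. It is a signed sum over the insertions of a point $a$ in a position $j$. For $j\geq1$ the sum over $a$ vanishes, since $\sum_ad\phi_a=0$. For $j=0$, using $\sum_a\phi_a=1$, we get
\[ \int_\sigma d\phi_{b_0}\wedge\dots\wedge d\phi_{b_{k-1}}=\int_{\partial\sigma}\phi_{b_0}\,d\phi_{b_1}\wedge\dots\wedge d\phi_{b_{k-1}}. \]
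Thus $\partial\Theta=\Theta\partial$, and $\Theta$ descends to a chain map from $M$ to $Y$.

Let $z_1$ be the image of the fundamental cycle. Summing over the translates of a fundamental domain, the coefficient in $z_1$ of the orbit of $(a_0,\dots,a_n)$ is $\int_{\tM}\phi_{a_0}\,d\phi_{a_1}\wedge\dots\wedge d\phi_{a_n}$. By lemma \ref{partition},
\begin{equation}\label{real_bound}
\|z_1\|\leq b(2)\,(2+2m)^n.
\end{equation}

\item[\bf(d)] \emph{The cycles $z_0$ and $z_1$ are homologous over $\R$.} The reduced homology of $X(\sigma)$ vanishes in degrees at most $n$: a contraction is given by inserting a fixed point of $S(\sigma)$ in first position. Moreover $X(\tau)\subset X(\sigma)$ for every face $\tau$ of $\sigma$, and $F(\sigma)$ lies in $X(\sigma)$.

By induction on $k=\dim\sigma\leq n$ we define equivariant real $(k+1)$-chains $P(\sigma)$ in $X(\sigma)$ with
\[ \partial P(\sigma)=F(\sigma)-\Theta(\sigma)-P(\partial\sigma). \]
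The right-hand side is a reduced cycle in $X(\sigma)$, by the induction hypothesis if $k>0$ and because $\sum_a\phi_a=1$ if $k=0$. So we can choose $P(\sigma)$ for one simplex in each orbit, and extend using the freeness of the action. Passing to the quotient and evaluating on the fundamental cycle shows that $z_0-z_1$ is a real boundary.
\end{itemize}

Lemma \ref{rounding} and (\ref{real_bound}) now give property (iii). \qed

\section{Construction of the manifold $N$}\label{section_manifold}

In this section we prove proposition \ref{realization}. The word \emph{bounded} means bounded in terms of $d$ only.

We repeatedly use the following remark. Suppose that a closed combinatorial manifold $L$ of bounded size is the boundary of a compact PL manifold of some prescribed kind. Then it is the boundary of one which has a triangulation of bounded size containing $L$ as a full subcomplex. Indeed the triangulation of $L$ extends by theorem \ref{classical}(b), subdividing the interior simplices makes $L$ full, and there are only finitely many $L$ to consider.

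Call a map $h:K\to Y$ from a finite simplicial complex \emph{tame} if
\begin{itemize}
\item $K$ has bounded valence,
\item $h$ sends vertices to vertices, and each edge either to a vertex or once along an edge,
\item a bounded number of vertices of $K$ is sent to each vertex of $Y$.
\end{itemize}
The number of vertices of $K$ is then at most a bounded multiple of $p$. Tameness is preserved under precomposition with a simplicial map which has bounded fibres on vertices and whose source has bounded valence. In particular we may subdivide $K$ barycentrically, composing with the map, homotopic to the identity, which sends each barycentre to a vertex of its simplex.

\subsection{Resolving the singularities of a cycle}

\begin{lemma}\label{resolution}
There are a closed oriented combinatorial $4$-manifold $N_1$, possibly empty or disconnected, and a tame map $h_1:N_1\to Y$ with $h_{1*}[N_1]=[z]$.
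\end{lemma}

\begin{proof}
\begin{itemize}
\item[\bf(i)] Write $z$ as a sum of simplices with coefficients $\pm1$, each simplex being used at most $d$ times, and take a copy of the standard $4$-simplex for each term. Since $\partial z=0$, the $3$-faces of these copies can be matched in pairs having the same image in $Y$ and opposite signs. Glue matched faces by order-preserving maps. This gives an oriented $\Delta$-complex $Z$ of bounded valence, and a map $Z\to Y$ sending its fundamental cycle to $z$. The space $Z$ is a PL manifold away from its $1$-skeleton (see \cite[section 2.1]{Hatcher}).

The second barycentric subdivision $Z''$ is a simplicial complex. Sending barycentres to last vertices, twice, gives a tame map $Z''\to Y$ representing $[z]$. In $Z''$ the link of every triangle is a circle, so the link $\Sigma_e$ of every edge $e$ is a closed oriented surface. Call $e$ singular if $\Sigma_e$ is not a sphere. Singular edges lie in the $1$-skeleton of $Z$, so no simplex of $Z''$ contains two of them.

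\item[\bf(ii)] For each singular edge choose a compact oriented $3$-manifold $H_e$ of bounded size with boundary $\Sigma_e$, which is a full subcomplex. Replace the star $e*\Sigma_e$ by the join $\partial e*H_e$. Both have boundary $\partial e*\Sigma_e$. In the link of an edge of this boundary, a disc is replaced by a disc, and the links of the new edges are spheres. So in the new complex $Z_1$ all edge links are spheres, and all vertex links are closed oriented $3$-manifolds.

Sending the interior vertices of $H_e$ to one endpoint of $e$ defines a simplicial map $Z_1\to Z''$. It takes fundamental cycle to fundamental cycle, since $e*\Sigma_e$ is contractible and so carries no non-zero $4$-cycle. The composite $Z_1\to Y$ is tame.

\item[\bf(iii)] Subdivide $Z_1$ once more, so that no simplex contains two vertices whose links are not spheres. By theorem \ref{classical}(a), the link $L_x$ of such a vertex bounds a compact oriented PL $4$-manifold $W_x$. We take it of bounded size, with $L_x$ full. Replacing each star $x*L_x$ by $W_x$ gives a closed oriented combinatorial manifold $N_1$. Sending the interior vertices of $W_x$ to $x$ defines a simplicial map which preserves fundamental cycles, as in (ii). Let $h_1$ be its composite with the map to $Y$. \qedhere
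\end{itemize}
\end{proof}

\subsection{Correcting the fundamental group}

We first check that surgery on a sparse family of short loops has linear cost.

\begin{lemma}\label{surgery}
Let $K$ be a closed oriented combinatorial $4$-manifold of bounded valence. Consider a family of closed edge paths of bounded length, such that each vertex lies on a bounded number of them. Then they are freely homotopic to disjoint embedded circles, on which surgery can be performed so that the result has bounded valence and at most a bounded multiple of the number of vertices of $K$.
\end{lemma}

\begin{proof}
Inside the stars of its vertices, deform each path into a loop running through a cyclic sequence of at least two $4$-simplices, consecutive ones sharing a tetrahedron. These sequences can be taken of bounded length, and then each tetrahedron is crossed a bounded number of times.

For a bounded $j$, the $j$-th barycentric subdivision of a tetrahedron has enough interior vertices to assign a different one to each crossing. In each $4$-simplex we now have to join prescribed disjoint pairs of boundary vertices by disjoint arcs. This is possible by general position. After sufficiently many further subdivisions, the arcs can be taken to be disjoint simple edge paths meeting the boundary only at their ends. There are finitely many systems of pairs, so a bounded number of subdivisions works in all simplices at once.

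We obtain disjoint circles of bounded length in the required free homotopy classes. After two more subdivisions they have disjoint regular neighbourhoods of bounded size. As $K$ is oriented, each of these is PL homeomorphic to $S^1\times D^3$. Replace it by a copy of $D^2\times S^2$ of bounded size.
\end{proof}

\begin{proof}[Proof of proposition \ref{realization}]
Let $h_1:N_1\to Y$ be given by lemma \ref{resolution}. Below, vertices and edges of $N_1$ always refer to this triangulation.
\begin{itemize}
\item[\bf(i)] Add to $N_1$ a disjoint sphere $S^4_y$ for each vertex $y$ of $Y$, and map it to $y$. Perform an oriented $0$-surgery for each edge of $Y$, between the spheres of its two ends. Perform another one for each vertex $x$ of $N_1$, between $x$ and $S^4_{h_1(x)}$. Call the result $N_2$. The map to $Y$ extends over the trace of these surgeries, the handles of the first kind being sent along the corresponding edges.

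To triangulate $N_2$, subdivide $N_1$ twice and remove the open stars of its original vertices. Each $S^4_y$ contributes a sphere with a bounded number of holes. Its boundary components are links of the removed vertices or copies of $\partial\Delta^4$, so it can be given bounded size. Thus $N_2$ has bounded valence, and at most a bounded multiple of $p$ vertices.

By van Kampen's theorem, $N_2$ has the fundamental group of the space $G$ obtained from $N_1\sqcup Y^{(1)}$ by adding an arc from each vertex $x$ to $h_1(x)$. Here $Y^{(1)}$ is the $1$-skeleton. Both $G$ and $N_2$ are connected.

\item[\bf(ii)] Consider the following loops in $G$:
\begin{itemize}
\item the boundary of each $2$-simplex of $Y$;
\item for each edge $e$ of $N_1$, the loop formed by $e$, by $h_1(e)$ and by the arcs at the two ends of $e$.
\end{itemize}
All of them are null-homotopic in $Y$. Attach a $2$-cell along each. The cells of the second kind complete the mapping cylinder of $h_1:N_1^{(1)}\to Y^{(1)}$, which retracts by deformation onto $Y^{(1)}$. Adding the cells of the first kind to this cylinder gives the group $\pi_1(Y)$. The triangles of $N_1$ add no relation, since $h_1$ is defined on them. Hence the quotient of $\pi_1(G)$ by our loops maps isomorphically onto $\pi_1(Y)$.

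\item[\bf(iii)] In $N_2$, each of these loops is represented by an edge path of bounded length. It runs through at most three of the punctured spheres and along at most one subdivided edge of $N_1$. Since $h_1$ is tame and $Y$ has bounded valence, each sphere is used by a bounded number of loops. So lemma \ref{surgery} applies. Let $N$ be the resulting manifold.

Surgery on circles in a $4$-manifold divides the fundamental group by the normal subgroup they generate. The circles are null-homotopic in $Y$, so the map to $Y$ extends over the trace. Its restriction $h:N\to Y$ is an isomorphism on $\pi_1$ by (ii). Finally $(N,h)$ is bordant to the union of $(N_1,h_1)$ with spheres mapped to points, so $h_*[N]=[z]$. \qedhere
\end{itemize}
\end{proof}

\section{Proof of theorems \ref{main} and \ref{finiteness}}\label{section_final}

\begin{proof}[Proof of theorem \ref{main}]
Let $f:M\to Y$ be given by theorem \ref{model}, and apply proposition \ref{realization} to the bounded cycle. We get $h:N\to Y$, where $N$ has a triangulation of the required size. By theorem \ref{classical}(c), $N$ has a compatible smooth structure. Composing $f$ and $h$ with a classifying map $Y\to B\Gamma$, we identify both fundamental groups with $\Gamma$, in such a way that $[M]$ and $[N]$ have the same image in $H_4(\Gamma;\Z)$.

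Choose $k\geq1$ and $l\geq0$ so that $M\#\CP$ and $N\#k\CP\#l\CPb$ have the same signature. Their universal covers are not spin, and by theorem \ref{classical}(a) they are bordant over $B\Gamma$. By theorem \ref{kreck}(a) they are stably diffeomorphic. Since $\CP\#(S^2\times S^2)\cong2\CP\#\CPb$, the manifolds $M$ and $N$ are equivalent up to blow-ups.
\end{proof}

\begin{proof}[Proof of theorem \ref{finiteness}]
We may assume $V\geq v_0$, as the class is otherwise empty.
\begin{itemize}
\item[\bf(i)] The manifold $N$ of theorem \ref{main} is determined by a list of at most $CV$ five-element subsets of a set with at most $CV$ elements. There are at most $(2+V)^{C'V}$ such lists, with $C'=C'(v_0)$. By theorem \ref{classical}(c), each gives at most two oriented smooth manifolds.

\item[\bf(iii)] Suppose that $\tM$ is spin. In theorem \ref{model} there are only finitely many possibilities for the pair $(Y,f_*[M])$, so we may fix it. This also fixes $\Gamma=\pi_1(Y)$. The exact sequence
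\[ 0\to H^2(\Gamma;\Z/2)\to H^2(M;\Z/2)\to H^2(\tM;\Z/2) \]
shows that $w_2(M)$ comes from a class $w\in H^2(\Gamma;\Z/2)$. This group is finite, so we may fix $w$ too. We also write $w$ for its pull-back to $Y$.

With the notation of Appendix \ref{appendix_classical}, the map $f$ and the stable normal bundle of $M$ lift to a map $M\to B(Y,w)$. This defines a class in $\Omega_4(B(Y,w))$. Its image in
\[ \Omega_4^{SO}(Y)\cong H_4(Y;\Z)\oplus\Z \]
is $(f_*[M],\sign M)$, which takes finitely many values by proposition \ref{signature}.

The map $\Omega_4(B(Y,w))\to\Omega_4^{SO}(Y)$ has finite kernel. Indeed $B(Y,w)\to Y\times BSO$ has fibre $K(\Z/2,1)$, so it is an isomorphism on rational homology, hence on rational bordism. Moreover $\Omega_4(B(Y,w))$ is finitely generated, because $B(Y,w)$ fibres over the finite complex $Y$ with fibre $B\mathrm{Spin}$.

So our manifolds define finitely many classes in $\Omega_4(B(Y,w))$, and therefore in $\Omega_4(B(B\Gamma,w))$. We conclude by theorem \ref{kreck}(b).

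\item[\bf(ii)] By (iii) we only need to consider the case where $\tM$ is not spin. Let $N$ be as in the proof of theorem \ref{main}. Then $N'=N\#\CP\#\CPb$ belongs to a finite list. Sum $N'$ with copies of $\CP$, or of $\CPb$, until its signature equals that of $M$. The result is bordant to $M$ over $B\Gamma$, and theorem \ref{kreck}(a) applies. \qedhere
\end{itemize}
\end{proof}

\appendix

\section{Appendix A - The signature when the universal cover is spin}\label{appendix_signature}

The following estimate is a standard application of the Bochner method.

\begin{proposition}\label{signature}
If a closed oriented manifold $M$ satisfies $\cond{4}$ and $\tM$ is spin, then $|\sign M|\leq Cv_0^{-1}\vol M$ for a universal constant $C$.
\end{proposition}

\begin{proof}
The spin structure of $\tM$ is unique. So an extension of $\Gamma$ by $\Z/2$ acts on the spinor bundle and commutes with the Dirac operator $\mathcal D$. Atiyah's $L^2$-index theorem \cite{Atiyah}, in its form for proper cocompact actions \cite{Wang}, states that
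\[ \int_{\mathcal F}\operatorname{str}e^{-\mathcal D^2}(x,x)\,dx=\int_M\hat A=-\tfrac18\sign M, \]
where $\mathcal F$ is a fundamental domain for $\Gamma$.

The scalar curvature is at least $-12$. By the Lichnerowicz formula and semigroup domination \cite{HSU}, the endomorphism $e^{-\mathcal D^2}(x,x)$ has norm at most $e^3H_1(x,x)$, where $H_t$ is the scalar heat kernel of $\tM$. The Li--Yau estimate \cite{LY} gives $H_1(x,x)\leq C/\vol B(x,1)$. Unit balls of $\tM$ project onto unit balls of $M$, so they have volume at least $v_0$. As the spinor bundle has rank four, the claim follows.
\end{proof}

\section{Appendix B - Classical results in dimension four}\label{appendix_classical}

\begin{theorem}\label{classical}
\begin{itemize}
\item[(a)] (Rokhlin, Thom; see \cite{Kirby}.) Every closed oriented manifold of dimension $1$, $2$ or $3$ is an oriented boundary, and the signature is an isomorphism $\Omega_4^{SO}\to\Z$. Consequently, for a connected CW complex $Q$, the fundamental class and the signature give an isomorphism $\Omega_4^{SO}(Q)\cong H_4(Q;\Z)\oplus\Z$.
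\item[(b)] (Armstrong \cite{Armstrong}.) Every PL triangulation of the boundary of a compact PL manifold extends to the whole manifold.
\item[(c)] (Cerf, Hirsch--Mazur, Munkres; see \cite{HM}.) Every PL $4$-manifold has a compatible smooth structure, unique up to diffeomorphism.
\end{itemize}
\end{theorem}

For a CW complex $Q$ and $w\in H^2(Q;\Z/2)$, let $B(Q,w)$ be the homotopy pull-back of
\[ Q\xrightarrow{\ w\ }K(\Z/2,2)\xleftarrow{\ w_2\ }BSO. \]
It fibres over $Q$ with fibre $B\mathrm{Spin}$. We write $\Omega_4(B(Q,w))$ for the bordism group of closed $4$-manifolds with a lift of their stable normal bundle to $B(Q,w)$. By the theorems of Thom and Serre, its tensor product with $\Q$ is $H_4(B(Q,w);\Q)$.

\begin{theorem}[Kreck, {\cite[Theorem C]{Kreck}}]\label{kreck}
Let $M_0,M_1$ be closed connected oriented smooth $4$-manifolds, with maps $c_i:M_i\to B\Gamma$ inducing isomorphisms on fundamental groups. They are stably diffeomorphic in each of the following cases.
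\begin{itemize}
\item[(a)] Neither universal cover is spin, and the pairs $(M_i,c_i)$ define the same class in $\Omega_4^{SO}(B\Gamma)$.
\item[(b)] There is $w\in H^2(\Gamma;\Z/2)$ with $c_i^*w=w_2(M_i)$, and the maps $c_i$ together with the stable normal bundles have lifts defining the same class in $\Omega_4(B(B\Gamma,w))$.
\end{itemize}
\end{theorem}

\end{document}
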